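\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Testing general relativity with induced extreme mass ratio inspirals: lower sensitivity requirements for future space-based detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mini black hole produced in a massive black hole merger and left orbiting the remnant would signal physics beyond general relativity.
A recent study, counting one orbital cycle, found that space-based detectors need $4-9$ orders of magnitude less noise to see it.
We derive a lower bound on the radiation that a prograde satellite must send to infinity before it can fall back.
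The bound follows from the second law and the Kerr potential barrier, and needs no waveform.
The signal-to-noise ratio of a satellite then scales as the square root of the mass ratio, instead of linearly.
For mass ratio $10^{-6}$ and circular orbits starting at 4 to 10 gravitational radii, the tolerable noise amplitude rises by two to three orders of magnitude, and the most demanding requirements fall to about $4-6$ orders.
A mini black hole that plunges at once gains nothing.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gravitational wave (GW) observations have so far agreed with general relativity (GR) \cite{LVK}, and space-based detectors will extend the tests to massive black hole binaries.
If the agreement persists, how much better must the following generation of detectors be?
Zhan, Shi, Sun and Mei \cite{Zhan} addressed this question for TianQin \cite{TQ}, LISA \cite{LISA} and $\mu$Ares \cite{Ares}, using three target signals and three population models \cite{Klein}.
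Their hardest scenarios call for $4-9$ orders of magnitude of improvement in the acceleration noise $S_a^{1/2}$ and the displacement noise $S_x^{1/2}$.

The top of this range comes from the induced extreme mass ratio inspiral (iEMRI).
In a fluid picture of black holes \cite{Mei}, a merger may shed a mini black hole, which orbits the remnant for a while and then falls back.
Ref.~\cite{Zhan} expects this stage to be brief and keeps only its last cycle.
However, once the mini black hole is in orbit, its fate is fixed by its dynamics.
We work out the consequences in two steps.
\begin{itemize}
\item We show that a satellite is held outside the remnant by a barrier, which it can cross only after emitting a definite amount of radiation to infinity.
\item We turn this amount into a lower bound on the signal-to-noise ratio (SNR), and compare it with an upper bound on the one-cycle SNR.
Their ratio is the factor by which the noise requirement can be relaxed.
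\end{itemize}

The main finding is that this factor scales as $\eta^{-1/2}$, where $\eta$ is the mass ratio.
At $\eta=10^{-6}$ it exceeds 100 for a circular orbit starting at four gravitational radii, and reaches $800$ or more at ten gravitational radii for the lightest remnants.
Satellites are also not exceptional: half of all small perturbations of the orbit used in \cite{Zhan} produce one.

Several ingredients are known.
The $\eta^{1/2}$ scaling for ordinary circular inspirals is standard \cite{FT}, and even the transition to plunge lasts about 19 orbits at $\eta=10^{-6}$ and spin $0.9$ \cite{OT}.
Our barrier is a relativistic version of Hill's criterion \cite{Hill}, and is closely related to the Kerr separatrix \cite{LPG}.
Energy in the frame corotating with the horizon has been used to study superradiance \cite{Zel,BS}, corotating moons \cite{GLT} and overspinning \cite{CB}.
What we add is the radiation bound, its conversion into an SNR bound, and the resulting requirements.

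In section \ref{sec:signal}, we define the satellites and describe the detectors.
In section \ref{sec:rst}, we derive the bounds and the new requirements.
Section \ref{sec:sum} summarizes the results and their limitations.

\section{The target signal and reference detectors}
\label{sec:signal}

We set $G=c=1$ and, unless units are shown, $M=1$, where $M$ is the redshifted mass of the remnant.
The mini black hole has mass $\eta M$, and $D$ is the luminosity distance.
As in \cite{Zhan}, the exterior of the remnant is Kerr with spin $a=0.9$ or $0.95$, and numerical values refer to $\eta=10^{-6}$.

\subsection{Orbits around the remnant}

Let $E$ and $L$ be the energy and axial angular momentum per unit mass, and $Q$ the Carter constant.
Geodesics obey \cite{Carter,BPT}
\bea
\Sigma^2\Big(\frac{dr}{d\tau}\Big)^2&=&P^2-\Delta\big[r^2+(L-aE)^2+Q\big]\,,\label{eq:radial}\\
Q&=&p_\theta^2+\cos^2\theta\Big[a^2(1-E^2)+\frac{L^2}{\sin^2\theta}\Big]\,,\label{eq:Q}
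\eea
where $P=E(r^2+a^2)-aL$, $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$.
In the equatorial plane, the turning points are the solutions of $E=V(r,L)$, with
\be
V=\frac{2aL}{r\varpi^2}+\frac{\sqrt\Delta}{\varpi}\sqrt{1+\frac{L^2}{\varpi^2}}\,,\quad
\varpi^2=r^2+a^2+\frac{2a^2}{r}\,.\label{eq:V}
\ee
The prograde circular geodesic of radius $r$ has \cite{BPT}
\bea
&&\Omega=\frac1{r^{3/2}+a}\,,\quad E=\frac{r^{3/2}-2r^{1/2}+a}{n(r)}\,,\nn\\
&&L=\frac{r^2-2ar^{1/2}+a^2}{n(r)}\,,\quad C\equiv E-\Omega L=\Omega\,n(r)\,,\qquad\label{eq:circ}
\eea
where $n(r)=(r^3-3r^2+2ar^{3/2})^{1/2}$.
Its four-velocity is $(\partial_t+\Omega\partial_\phi)/C$, and $dE=\Omega\,dL$ along the family.

A subscript $I$ denotes the innermost stable circular orbit (ISCO).
A subscript $c$ denotes the circular orbit that corotates with the horizon, $\Omega_c=\Omega_H=a/(2+2\sqrt{1-a^2})$.
For both spins this orbit is timelike and lies inside the ISCO (Table \ref{tab:kerr}).

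\begin{table}[b]
\caption{Orbital constants for the two remnant spins.}
\label{tab:kerr}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$a$ & $r_I$ & $\Omega_I$ & $E_I$ & $L_I$ & $\Omega_H$ & $r_c$ & $E_c$\\
\hline
0.9 & 2.3209 & 0.22544 & 0.84425 & 2.0998 & 0.31339 & 1.738 & 0.993\\
0.95 & 1.9372 & 0.27425 & 0.80986 & 1.8878 & 0.36197 & 1.487 & 1.028\\
\hline
\end{tabular}
\end{table}

\subsection{Satellites}

Suppose that, once the remnant has settled down, the mini black hole is at radius $r_0$ with $E=E_0<1$ and $L=L_0$.
Choose a radius $r_b$ with $r_c\le r_b<r_0$, and label the circular orbit there by $b$.
We define the \emph{margin}
\bea
\Lambda&=&L_0-\frac{E_0-C_b}{\Omega_b}=L_0-L_b-\frac{E_0-E_b}{\Omega_b}\nn\\
&=&L_0-E_0\big(r_b^{3/2}+a\big)+n(r_b)\,,\label{eq:margin}
\eea
and call the mini black hole a \emph{satellite} if $\Lambda>0$ for some such $r_b$.
This definition does not involve $Q$, so the orbit may be eccentric and inclined.
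Two facts show that it is a natural one.

\emph{(a) Every bound prograde equatorial orbit with a periastron and $E_0\le E_c$ is a satellite.}
Such an orbit has $L_0>L_I$ and lies in the well of $V(r,L_0)$, outside its maximum.
The maximum is the unstable circular orbit with angular momentum $L_0$.
If $L_0\le L_c$, it lies at or beyond $r_c$.
Taking $r_b$ there gives $\Lambda=(E_b-E_0)/\Omega_b>0$.
If $L_0>L_c$, the maximum lies inside $r_c$ and the minimum lies outside.
Since $V(r_c,L_0)>E_c\ge E_0$, the orbit stays outside $r_c$, and $r_b=r_c$ gives $\Lambda\ge L_0-L_c>0$.

\emph{(b) At least half of the small perturbations of the ISCO are satellites.}
Displace the ISCO values of $(r,\theta,p_r,p_\theta,L)$ by $\epsilon w$, where $w$ has a fixed, bounded and symmetric probability density, and let $\xi=L_0-L_I=\epsilon w_L$.
The energy is stationary in the first four variables, so
\be E_0=E_I+\Omega_I\xi+O(\epsilon^2)\,.\ee
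For $w_L>0$, choose the unstable circular orbit with $L_b=L_0$.
Since $L$ has a nondegenerate minimum at the ISCO, $r_I-r_b\propto\xi^{1/2}$ and $\Omega_b=\Omega_I+k\xi^{1/2}+O(\xi)$ with $k>0$.
Integrating $dE_b=\Omega_b\,dL_b$ gives
\be \Lambda=\frac{E_b-E_0}{\Omega_b}=\frac{2k}{3\Omega_I}\,\xi^{3/2}+O(\epsilon^2)\,.\ee
For small $\epsilon$ we therefore have $\Lambda>0$ and $r_c<r_b<r_0$.
This holds for every $w$ with $w_L>0$, which has probability $1/2$.

We make three assumptions about the subsequent evolution.
\begin{itemize}
\item[(A1)] The satellite follows a slowly evolving geodesic.
What it loses goes either to infinity as GWs, $(E_\infty,L_\infty)$, or into the remnant, $(E_H,L_H)$.
We work to leading order in $\eta$, with $\Lambda\gg\eta$.
\item[(A2)] The remnant obeys the second law, $E_H-\Omega_HL_H\ge0$.
For a horizon this is the area theorem.
It holds equally for a dissipative body rotating rigidly at $\Omega_H$ \cite{Zel,BS}, so the surface of a fluid black hole need not be modeled.
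\item[(A3)] The orbit does not gain energy, $E\le E_0$.
In GR, the energy returned by the horizon is below $10\%$ of the flux at infinity for circular orbits, and below $20\%$ for the eccentric orbits examined in \cite{KKG}.
\end{itemize}

\subsection{Published fluxes}

To evaluate constants we use the GR fluxes of circular orbits.
Following \cite{FT}, write the total power, the power at infinity and its $m=2$ part as $\frac{32}{5}\eta^2\Omega^{10/3}$ times $\cE$, $\cE_\infty$ and $\cE_2$, respectively.
Write the $m=1$ power at infinity as $\frac5{28}\eta^2\Omega^4\cE_1$.

At the ISCO, $(\cE,\cE_2)=(0.7895,0.4617)$ for $a=0.9$ and $(0.4148,0.1656)$ for $a=0.99$, while $\cE_1<1$ \cite{FT,OT}.
The ratio $\cE_2/\cE$ grows outward toward its Newtonian value 1 \cite{FT}, and $\cE\ge0.9\,\cE_\infty$ \cite{KKG}.
The spin $0.95$ is not tabulated, so for it we take the less favorable of the two neighboring values.
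Our numerical inputs are thus
\bea
&&\cE_\infty\le0.878\,,\quad\cE_2\le0.462\,,\quad\cE_1\le1\quad(r=r_I)\,,\qquad\label{eq:in1}\\
&&\cE_2/\cE\ge\sigma\quad(r\ge r_I)\,,\label{eq:in2}
\eea
with $\sigma=0.58$ for $a=0.9$ and $\sigma=0.39$ for $a=0.95$.

\subsection{The reference detectors}

The three sensitivity curves of \cite{Zhan} have the form
\be
S_n=\frac{10}{3\ell^2}\big[S_xg_x(f)+S_ag_a(f)\big]\Big(1+\frac{\omega^2}{\kappa^2}\Big)\,,\label{eq:Sn}
\ee
where $\ell$ is the arm length, $\omega=2\pi f$ and $\kappa^{-2}=0.6\,\ell^2$.
For TianQin, $g_x=1$ and $g_a=4(1+0.1\,{\rm mHz}/f)/\omega^4$.
For LISA and $\mu$Ares,
\bea
g_x&=&1+(f_x/f)^4\,,\nn\\
g_a&=&j(f)\,\big[1+(f/f_a)^4\big]\big[1+\cos^2(\omega\ell)\big]/\omega^4\,,
\eea
with $f_a=8$ mHz.
LISA has $f_x=2$ mHz and $j=1+(0.4\,{\rm mHz}/f)^2$, while $\mu$Ares has $f_x=1$ mHz and $j=1+4\,\mu{\rm Hz}/f$.

We compare $S_n$ with the simpler curve $\hat S=A(1+\omega^2/\kappa^2)$ in two cases.
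Let $f_1$ be the lowest frequency used for the satellite.
\begin{itemize}
\item[(i)] Any of the three detectors, with $f_1\ge4$ mHz and $S_ag_a\le S_x$ for $f\ge f_1$.
Here $A=10S_x/(3\ell^2)$.
\item[(ii)] LISA or $\mu$Ares, with $f_1\ge18$ mHz and any $S_a$.
Here $A=10[S_x+S_a/(2\pi f_a)^4]/(3\ell^2)$.
\end{itemize}
In case (i), $g_x\le1+1/16$ for $f\ge f_1$.
In case (ii), $g_x<1.001$ and $(2\pi f_a)^4g_a<2.09$ for $f\ge f_1$.
Hence, in both cases,
\be
\hat S\le S_n\ \ (\text{all }f)\,,\qquad S_n\le\cR\hat S\ \ (f\ge f_1)\,,\label{eq:env}
\ee
with $\cR=2.1$.
The first inequality needs no condition on $S_a$.

We assume that the whole inspiral is observed, and that \eqref{eq:Sn} holds up to $f=\Omega_H/\pi$.
For $M\lesssim2\times10^4M_\odot$ this extends the 1 Hz band limit of \cite{Zhan}.
The one-cycle signal will be granted an unlimited band, so the extension does not bias the comparison.

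\section{Method and results}
\label{sec:rst}

Let $dE_m$ be the energy reaching infinity with azimuthal number $m$ and frequency $\omega>0$.
It carries angular momentum $(m/\omega)\,dE_m$.
The squared SNR, averaged over source orientations, is \cite{FH}
\be
\rho^2=\frac8{D^2}\sum_m\int\frac{dE_m}{\omega^2S_n(\omega)}\,.\label{eq:snr}
\ee
The prefactor depends on the convention for $S_n$, but cancels in all the gains below.
We use the threshold $\rho=8$ of \cite{Zhan}.

\subsection{The radiation a satellite must emit}

\textbf{Result 1.} \emph{Under (A1)--(A3), a satellite cannot reach $r_b$, and hence cannot fall back, until}
\be
\cF\equiv\Omega_HL_\infty-E_\infty\ \ge\ \eta\,\Omega_H\Lambda\,.\label{eq:budget}
\ee

To prove this, suppose that the body is at $r=r_b$, at any latitude, with constants $(E,L,Q)$.
Since $E\le E_0<1$, Eq.~\eqref{eq:Q} gives $Q\ge0$.
The right-hand side of \eqref{eq:radial} therefore remains non-negative when $Q$ is set to zero.
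So there is an equatorial unit timelike vector $u$ at $r_b$ with the same $E$ and $L$.

The vector $u$ is future directed.
Indeed, $P$ is minus the product of the four-velocity with the future timelike vector $(r^2+a^2)\partial_t+a\partial_\phi$, and it has the same value for $u$ as for the body.
Any two future-directed unit vectors satisfy $-u\cdot u'\ge1$.
Taking $u'$ to be the four-velocity of the circular orbit at $r_b$, we get
\be E-\Omega_bL\ge C_b\,.\ee
Together with \eqref{eq:margin}, this gives
\be L_0-L\ge\Lambda+\frac{E_0-E}{\Omega_b}\,.\label{eq:drop}\ee

By (A1), $\eta(E_0-E)=E_\infty+E_H$ and $\eta(L_0-L)=L_\infty+L_H$.
Therefore
\bea
\cF&=&\eta\big[\Omega_H(L_0-L)-(E_0-E)\big]+(E_H-\Omega_HL_H)\nn\\
&\ge&\eta\,\Omega_H\Lambda+\eta\Big(\frac{\Omega_H}{\Omega_b}-1\Big)(E_0-E)\,,
\eea
where we used (A2) and \eqref{eq:drop}.
The last term is non-negative by (A3) and $r_b\ge r_c$, which proves \eqref{eq:budget}.
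For $r_b=r_c$ that term vanishes, and (A3) can be weakened to $E\le1$.

The bound can be close to the true value.
For a circular orbit with $a=0.9$ and $r_0=4$, the choice $\sqrt{r_b}=1.37$ gives $\cF\ge0.040\,\eta$.
The inspiral to the ISCO actually emits at most $\eta[\Omega_H(L_0-L_I)-(E_0-E_I)]/0.9=0.054\,\eta$.

The bound is also far above the one-cycle value.
For $a=0.9$, one ISCO period carries $\cF\le0.43\,\eta^2$ by \eqref{eq:in1}.
A satellite must therefore emit at least $0.72\,\Lambda/\eta$ times as much.
A tangential launch at $r_I$ with only $1\%$ more angular momentum than $L_I$ already makes this factor $10^3$ (see Table \ref{tab:ecc}).

\subsection{The one-cycle benchmark}

Ref.~\cite{Zhan} uses the last cycle of a circular geodesic waveform \cite{Gour}, which we take to be one period $T=2\pi/\Omega_I$ of the ISCO.
Cutting out a single period spreads each harmonic in frequency, and we must bound the effect of this on the SNR.

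Cross terms between different $m$ vanish in the average over the azimuth of the observer.
For one harmonic, with $\omega=m\Omega_I$ and $e^{i\omega T}=1$,
\bea
&&\int_{-\infty}^{\infty}\frac{d\omega'}{2\pi}\,\frac{\big|\int_0^Te^{i(\omega'-\omega)t}dt\big|^2}{\kappa^2+\omega'^2}
=\frac1\kappa\,{\rm Re}\!\int_0^T\!(T-t)\,e^{-(\kappa+i\omega)t}dt\nn\\
&&\qquad=\frac{T}{\kappa^2+\omega^2}\Big[1+\frac{1-e^{-\kappa T}}{\kappa T}\,\frac{\omega^2-\kappa^2}{\omega^2+\kappa^2}\Big]\,.
\eea
The bracket is less than 2.
So, for the noise $\hat S$, truncation at most doubles the $\rho^2$ obtained by treating the harmonics as sharp lines.

Define $W(\omega)=\omega^2\hat S(\omega)$.
Then $W(\Omega_I)\ge W(2\Omega_I)/16$, and $W(m\Omega_I)\ge\frac94W(2\Omega_I)$ for $m\ge3$.
Since $S_n\ge\hat S$, the one-cycle SNR obeys
\be
\rho_1^2\le\hat\rho_1^2\equiv\frac{16\,\beta\,e_N\,\eta^2}{D^2\,W(2\Omega_I)}\,,\qquad e_N=\frac{64\pi}{5}\Omega_I^{7/3}\,.\label{eq:one}
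\ee
Here $e_N\eta^2$ is the quadrupole-formula energy per period, and $\beta$ is any upper bound on
\be
\frac{25}{56}\,\Omega_I^{2/3}\cE_1+\cE_2+\frac49\big(\cE_\infty-\cE_2\big)\,.
\ee
By \eqref{eq:in1} we may take $\beta=0.84$ for both spins.

As a check, consider case (i) with $\Omega_I\gg\kappa$, so that $\hat S\simeq2S_x\omega^2$ for any arm length.
For $a=0.9$, setting $\hat\rho_1=8$ gives
\be
S_x^{1/2}\simeq9\times10^{-20}\,\frac{\rm m}{\sqrt{\rm Hz}}\;\frac{\eta}{10^{-6}}\Big(\frac{M}{10^4M_\odot}\Big)^{5/2}\frac{30\,{\rm Gpc}}{D}\,.\label{eq:abs}
\ee
The pop III requirements of \cite{Zhan} are $(1.0-1.6)\times10^{-19}\,{\rm m}/\sqrt{\rm Hz}$.\footnote{We read the entries $q_a$ and $q_x$ in Tables I--III of \cite{Zhan} as ratios of noise amplitudes, as the text of that paper does.}
They thus correspond to remnants of about $10^4M_\odot$ at this distance.

\subsection{The gain in SNR}

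In terms of the spectrum,
\be \cF=\sum_m\int\Big(\frac{m\Omega_H}{\omega}-1\Big)dE_m\,.\ee
Only superradiant modes, $\omega<m\Omega_H$, contribute positively, so Result 1 constrains the frequencies as well as the amount of radiation.
Let $s$ be the fraction of $\cF$ carried by the $m=2$ modes in the band $2\pi f_1\le\omega<2\Omega_H$.

\textbf{Result 2.} \emph{In cases (i) and (ii), every satellite has $\rho\ge\cG\hat\rho_1$, where}
\be
\cG^2=\frac{5}{32\pi\,\beta\,\cR\,\Omega_H\Omega_I^{1/3}}\;\frac{s\Lambda}{\eta}\,.\label{eq:Ggen}
\ee
\emph{For a circular equatorial orbit starting at $r_0>r_I$, with $2\Omega(r_0)\ge2\pi f_1$, one can instead take}
\be
\cG^2=\frac{\sigma\,\delta E}{2\beta\cR\,e_N\,\eta}\;\frac{\Omega_I^2}{\bar\Omega^2}\;\frac{\kappa^2+4\Omega_I^2}{\kappa^2+4\bar\Omega^2}\,,\label{eq:Gcirc}
\ee
\emph{where $\delta E=E_0-E_I$ and $\bar\Omega=\delta E/(L_0-L_I)$.}

To prove \eqref{eq:Ggen}, keep only the $m=2$ modes of that band in \eqref{eq:snr}, and write
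\be
\frac{dE_2}{\omega^2S_n}=\frac{(2\Omega_H/\omega-1)\,dE_2}{\omega(2\Omega_H-\omega)\,S_n}\,.
\ee
In the band, $\omega(2\Omega_H-\omega)\le\Omega_H^2$ and $\omega^3(2\Omega_H-\omega)\le\frac{27}{16}\Omega_H^4$.
By \eqref{eq:env}, the denominator is at most $\cR U$, where
\be U=A\Big(\Omega_H^2+\frac{27\,\Omega_H^4}{16\,\kappa^2}\Big)\,.\ee
The numerator integrates to $s\cF$, so Result 1 gives
\be \rho^2\ge\frac{8\,s\,\eta\,\Omega_H\Lambda}{D^2\,\cR\,U}\,.\label{eq:rhosat}\ee
Let $y=\Omega_I/\Omega_H$.
Comparing the two terms of $W(2\Omega_I)$ with those of $U$, we find
\be \frac{W(2\Omega_I)}{U}\ge\min\Big(4y^2,\frac{256}{27}y^4\Big)=4y^2\,,\ee
because $y^2>27/64$ for both spins.
Dividing \eqref{eq:rhosat} by \eqref{eq:one} gives \eqref{eq:Ggen}.

To prove \eqref{eq:Gcirc}, note that a circular inspiral emits its $m=2$ waves at $\omega=2\Omega$.
By \eqref{eq:in2}, $dE_2\ge\sigma\eta\,|dE|$, and so
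\be \rho^2\ge\frac{8\sigma\eta}{D^2\cR}\int_{E_I}^{E_0}\frac{dE}{W(2\Omega)}\,.\ee
With $v=1/\Omega$ and $\lambda=4/\kappa^2$, the integrand is proportional to $v^4/(v^2+\lambda)$.
This function is convex, since its second derivative is
\be \frac{2v^2(v^4+3\lambda v^2+6\lambda^2)}{(v^2+\lambda)^3}\ge0\,.\ee
Because $dL=v\,dE$, the mean of $v$ over the inspiral is $1/\bar\Omega$.
Jensen's inequality then bounds the integral from below by $\delta E/W(2\bar\Omega)$, and dividing by \eqref{eq:one} gives \eqref{eq:Gcirc}.

The power of $\eta$ in Result 2 is exact.
For a fixed initial orbit, the adiabatic inspiral follows a path in $(E,L,Q)$ that does not depend on $\eta$.
The power scales as $\eta^2$ and the duration as $1/\eta$, so $\rho\propto\eta^{1/2}$, whereas $\rho_1\propto\eta$.

Table \ref{tab:ecc} evaluates \eqref{eq:Ggen}, which gives $\cG^2\ge0.147\,s\Lambda/\eta$ for $a=0.9$ and $\cG^2\ge0.119\,s\Lambda/\eta$ for $a=0.95$.
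The launches in this table start at the ISCO radius itself.
For circular orbits within the band, the published fluxes give $s\ge0.9\,\sigma$, which is $0.52$ and $0.35$ for the two spins.
We expect similar values for the eccentric orbits of Table \ref{tab:ecc}, but have not computed them, and so we leave the factor $\sqrt s$ explicit.

Table \ref{tab:circ} evaluates \eqref{eq:Gcirc}, which contains no undetermined factor.
The last ratio in \eqref{eq:Gcirc} lies between 1 and $\Omega_I^2/\bar\Omega^2$, and the two columns of gains correspond to these limits.

\begin{table}[t]
\caption{Tangential launches at $r_0=r_I$, with $E_0=V(r_I,L_0)$. The last two columns are rounded down.}
\label{tab:ecc}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$a$ & $L_0/L_I$ & $E_0$ & $\sqrt{r_b}$ & $\Lambda$ & $\cG/\sqrt s$\\
\hline
0.9 & 1.01 & 0.84899 & 1.46 & 0.0014 & 14\\
 & 1.10 & 0.89228 & 1.37 & 0.032 & 68\\
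 & 1.20 & 0.94160 & 1.34 & 0.075 & 105\\
 & 1.30 & 0.99206 & 1.32 & 0.122 & 133\\
\hline
0.95 & 1.10 & 0.86218 & 1.27 & 0.023 & 52\\
 & 1.20 & 0.91551 & 1.24 & 0.056 & 81\\
 & 1.30 & 0.96974 & 1.23 & 0.091 & 104\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Gains for circular orbits, rounded down. The limit $\kappa\ll\bar\Omega$ applies to light remnants.}
\label{tab:circ}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$a$ & $r_0$ & $\delta E$ & $\bar\Omega$ & $\cG$ (any $\kappa$) & $\cG$ ($\kappa\ll\bar\Omega$)\\
\hline
0.9 & 3 & 0.0164 & 0.1852 & 56 & 68\\
 & 4 & 0.0445 & 0.1501 & 115 & 172\\
 & 6 & 0.0784 & 0.1128 & 203 & 406\\
 & 10 & 0.1080 & 0.0796 & 338 & 959\\
\hline
0.95 & 3 & 0.0437 & 0.2021 & 67 & 91\\
 & 4 & 0.0763 & 0.1667 & 107 & 177\\
 & 6 & 0.1120 & 0.1276 & 170 & 366\\
 & 10 & 0.1422 & 0.0915 & 268 & 803\\
\hline
\end{tabular}
\end{table}

\subsection{The new requirements}

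\textbf{Result 3.} \emph{Suppose that the one-cycle signal reaches $\rho_1=8$ at $(S_a,S_x)$.
In case (ii), a satellite of the same remnant reaches $\rho\ge8$ at $(\cG^2S_a,\cG^2S_x)$.
In case (i), it does so with displacement noise $\cG^2S_x$ and any acceleration noise $S_a'$ such that $S_a'g_a\le\cG^2S_x$ for $f\ge f_1$.}

Indeed, \eqref{eq:one} gives $\hat\rho_1\ge8$ at the original point.
The change multiplies $A$ by $\cG^2$, so the new value of $\hat\rho_1$ is at least $8/\cG$.
The gain $\cG$ does not depend on $A$, and Result 2 gives $\rho\ge8$.

Result 3 holds at every point of the threshold curve, including the optimal point selected in \cite{Zhan}.
The range of masses it covers is set by $f_1=\Omega(r_0)/\pi$ and by the duration of the inspiral, which is about $\frac5{256}\eta^{-1}\Omega(r_0)^{-8/3}$ \cite{FT}.
\begin{itemize}
\item For $r_0=4$ and $M\le10^6M_\odot$, we have $f_1>7$ mHz and a duration of at most about one year.
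The tolerable $S_x^{1/2}$ of all three detectors rises by a factor of at least 107.
\item For $r_0=4$ and $M\le10^5M_\odot$, case (ii) applies.
Equation \eqref{eq:Gcirc} relaxes both noise amplitudes of LISA and $\mu$Ares by at least 169.
\item For $r_0=10$ and $M\le10^5M_\odot$, we have $f_1>19$ mHz and a duration of at most about three years.
The factor is at least 740 for both amplitudes of LISA and $\mu$Ares, and at least 268 for $S_x^{1/2}$ of TianQin.
\end{itemize}

The population requirements in \cite{Zhan} are logarithmic means over sources.
A gain that holds for each source therefore shifts such a mean by at least $\log_{10}\cG$.
Table \ref{tab:req} applies this shift to pop III, which is dominated by light remnants \cite{Klein}, consistently with \eqref{eq:abs}.
The table is indicative, because the sample also contains some heavier remnants and our SNRs are orientation averages.

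\begin{table}[t]
\caption{Orders of magnitude of improvement needed to detect iEMRIs in the pop III model. The one-cycle column is from \cite{Zhan}. The other two use the gains for $M\le10^5M_\odot$.}
\label{tab:req}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{} & One cycle & $r_0=4$ & $r_0=10$\\
\hline
TianQin & $S_x^{1/2}$ & 7.0 & 5.0 & 4.6\\
\hline
LISA & $S_a^{1/2}$ & 7.0 & 4.7 & 4.1\\
 & $S_x^{1/2}$ & 8.0 & 5.8 & 5.1\\
\hline
$\mu$Ares & $S_a^{1/2}$ & 6.8 & 4.5 & 3.9\\
 & $S_x^{1/2}$ & 8.3 & 6.1 & 5.5\\
\hline
\end{tabular}
\end{table}

For comparison, the quadratic ringdown mode in the same population needs 5.9, 6.3 and 6.3 orders in $S_x^{1/2}$ for TianQin, LISA and $\mu$Ares \cite{Zhan}.
With these satellites, the iEMRI is no longer the hardest of the three targets.

The long duration should also ease a difficulty raised in \cite{Zhan}, namely that a one-cycle iEMRI changes the full merger signal by a mismatch of only about $10^{-11}$.
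The following is an estimate.
The fundamental ringdown mode has a damping time below $20M$ at these spins \cite{BCS}, so its amplitude drops by $e^{-50}$ within $10^3M$.
In that time a satellite near the ISCO loses only about $2\times10^{-4}$ of $L$.
Results 1--3 can be restarted from that moment with almost the same gain.
One can then discard the merger, together with its delayed copies in the interferometer output, instead of subtracting it.

\section{Summary}
\label{sec:sum}

We have shown that a mini black hole with margin $\Lambda>0$ must radiate $\Omega_HL_\infty-E_\infty\ge\eta\,\Omega_H\Lambda$ before it can return to the remnant.
The bound applies to eccentric and inclined orbits, and does not depend on the details of absorption by the remnant.
It changes the scaling of the tolerable noise amplitude from $\eta$ to $\eta^{1/2}$.
For circular satellites starting at $4M$ to $10M$, the gain at $\eta=10^{-6}$ is two to three orders of magnitude.
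The largest requirements of \cite{Zhan}, quoted there as $7-9$ orders, become about $4-6$.

These conclusions have several limitations.
\begin{itemize}
\item The fluid model does not yet predict how mini black holes are launched.
For those that plunge directly, the one-cycle requirement is not improved.
The requirements for the quadratic mode and for memory are also unchanged.
\item The numerical gains use the GR fluxes of circular orbits.
For other orbits they are determined only up to the factor $\sqrt s$.
\item A long signal needs a template search.
Raising the threshold from 8 to 20 would reduce every gain by 2.5.
\item As in \cite{Zhan}, only instrument noise is included.
At these sensitivities the backgrounds from white dwarf binaries \cite{HN} and from stellar-mass mergers \cite{Yama} can exceed it, and may prevent a detection even when the instrument requirement is met.
\item A binary can carry an ordinary third body into the relativistic regime \cite{SM}.
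Such an origin would have to be excluded before a satellite is attributed to new physics.
\end{itemize}
Within these limits, the sensitivity needed for this test of GR depends strongly on the initial orbit of the mini black hole.
Predicting the distribution of $\Lambda$ is therefore a natural next step for the fluid black hole model.

\end{document}
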